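\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\AAA}{\mathbb A}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Fa}{\mathfrak a}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fl}{\mathfrak l}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
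\newcommand{\Nm}[1]{\lVert #1\rVert}

\title[Inner Galois equidistribution without linearisation]{Inner Galois equidistribution\\ without linearisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction.}

The subject of this paper is a theorem of Richard and Yafaev \cite{RY} on the distribution of Galois orbits in Shimura varieties. We give a short proof of it.

Fix a Shimura datum $(G,X)$ and a neat compact open subgroup $K=\prod_pK_p$ of $G(\AAA_f)$. We write $[h,t]$ for the class of $(h,t)$ in
\[
\Sh_K(G,X)=G(\QQ)\backslash X\times G(\AAA_f)/K.
\]
According to the Andr\'e-Pink-Zannier conjecture (see \cite{Pink}), any subset of a Hecke orbit has as Zariski closure a finite union of weakly special subvarieties. In abelian type, Orr \cite{Orr} settled the case of curves, and Richard and Yafaev \cite{RY2} the general case. The theorem of \cite{RY} involves Hecke operators at finitely many primes only. In return it describes limit measures and topological closures.

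\subsection{$S$-Hecke orbits and their monodromy}
Let $S$ be a finite set of primes. Put $\QQ_S=\prod_{p\in S}\QQ_p$, $G_S=G(\QQ_S)$ and $K_S=\prod_{p\in S}K_p$. The \emph{$S$-Hecke orbit} of $s=[h,t]$ is
\[
\Hcal_S(s)=\{[h,gt]\mid g\in G_S\}.
\]
Let $M$ be the Mumford-Tate group of $h$. Let $E\subseteq\CC$ be any field of definition of $s$ which contains the reflex field of $(M,M(\RR)h)$. The theory of canonical models (see \cite[\S2]{UY}) provides a continuous representation $\rho\colon\Gal(\ol E/E)\to M(\QQ_S)$ such that
\[
\sigma([h,gt])=[h,\rho(\sigma)gt]\qquad(g\in G_S).
\]
We denote its image by $U$.

\begin{defi}
The point $s$ is of \emph{$S$-Shafarevich type} if each finite extension of $E$ is a field of definition for only finitely many points of $\Hcal_S(s)$. It is of \emph{$S$-Mumford-Tate type} if $U$ is open in $M(\QQ_S)$.
\end{defi}

\subsection{Measures and real submanifolds}
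For $z\in\Hcal_S(s)$, let $\mu_z$ be the uniform probability on the finite set $\Gal(\ol E/E)\cdot z$.

\begin{defi}
A connected $\QQ$-subgroup $L\subseteq G$ is of \emph{$S$-Ratner class} if its radical is unipotent and each of its $\QQ$-simple quotients is non-compact over $\RR\times\QQ_S$. For such an $L$ and $(x,g)\in X\times G(\AAA_f)$, the closed set
\[
Z=Z_{L,(x,g)}=\{[lx,g]\mid l\in L(\RR)^+\}
\]
is called a \emph{weakly $S$-special real submanifold}. It is the support of its \emph{canonical probability} $\mu_Z$, the image of the invariant probability on the quotient of $L(\RR)^+$ by the lattice $L(\RR)^+\cap G(\QQ)\cap gKg^{-1}$.
\end{defi}

Suppose that the adjoint group of a Shimura subdatum is written as a product of two $\QQ$-groups, and let $X_1\times X_2$ be the corresponding splitting of a component of its domain. The images of the sets $X_1\times\{x_2\}\times\{g\}$ are the \emph{weakly special subvarieties} \cite[Theorem~4.3]{Moonen}.

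\subsection{Main theorems}
Both statements below are due to Richard and Yafaev.

\begin{teo}[Inner equidistribution]\label{main}
Let $s$ be of $S$-Shafarevich type and let $(s_n)$ be a sequence in $\Hcal_S(s)$. After passing to a subsequence and to a finite extension of $E$, there is a finite family of weakly $S$-special real submanifolds $Z_i=Z_{L,(h,t_i)}$, $1\le i\le r$, such that the measures $\mu_n=\mu_{s_n}$ have the following properties.
\begin{enumerate}
\item\label{limit} They converge tightly to $\mu_\infty=\frac1r\sum_i\mu_{Z_i}$.
\item\label{inner} For every $n$ we have $\Supp(\mu_n)\subseteq\Supp(\mu_\infty)=\bigcup_iZ_i$.
\item\label{MT} If $s$ is of $S$-Mumford-Tate type, then one can take $r=1$, and $Z_1$ is a weakly special subvariety.
\end{enumerate}
\end{teo}

The $Z_i$ need not be distinct. In \cite{RY} the family is called a set, but it has to be counted with multiplicities: Section~\ref{SecExample} shows that \eqref{limit} is false otherwise.

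\begin{teo}[Topological closures]\label{closure}
Let $s$ be of $S$-Shafarevich type and let $\Sigma\subseteq\Hcal_S(s)$ be stable under $\Gal(\ol E/E)$. The topological closure of $\Sigma$ is a finite union of weakly $S$-special real submanifolds. If $s$ is also of $S$-Mumford-Tate type, it is a finite union of weakly special subvarieties.
\end{teo}

In \cite{RY}, Zariski closures are then obtained from the hyperbolic Ax-Lindemann theorem. We have nothing to add to that step.

\subsection{Relation to earlier work}
The only earlier proof of Theorem~\ref{main} known to us is spread over the four parts of the volume \cite{RYZ}. It first translates the $S$-Shafarevich property into conditions on the Zariski closure and the centraliser of $U$. It then uses Richard's stability and non-divergence theorems (\cite{R} and \cite[Part~4]{RYZ}, following \cite{RS}). Its main step is the theorem of Richard and Zamojski \cite{RZ} on limits of translated measures, for which the Dani-Margulis linearisation method is developed in the $S$-arithmetic setting.

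We use none of these results. We keep the two general theorems of dynamics which underlie them, namely Ratner's measure classification and the Kleinbock-Tomanov estimate. Our other tools are classical facts on algebraic groups. There are three simplifications.
\begin{itemize}
\item \emph{There is no linearisation.} The estimate which prevents escape of mass also shows that the singular set is null. One applies it a second time, after a diagonal change of norm (Lemma~\ref{generic}).
\item \emph{The $S$-Shafarevich property is used as it stands.} Applied to a circumcentre in the building, it gives stability at once (Proposition~\ref{stability}). We need neither the reductivity of the monodromy nor its centraliser.
\item \emph{The group $L$ is found before any limit is taken} (Proposition~\ref{focusing}). The Galois orbits are lifted to a homogeneous space in which they equidistribute, so \eqref{inner} needs no separate argument.
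\end{itemize}

Several ideas are borrowed. Taking a fixed point in the convex hull of an orbit in the building is Richard's idea \cite{R}. The pattern of unipotent invariance, measure classification and passage to a quotient comes from Eskin, Mozes and Shah \cite{EMS} and from \cite{RZ}, where stabilisers like those of Lemma~\ref{closed} also appear. Lemma~\ref{generic} is modelled on Dani's correspondence \cite{Dani} and on the proof by Kleinbock and Weiss \cite{KW} that singular vectors are negligible.

\subsection{Plan of the article and conventions}\label{conventions}
Section~\ref{SecClosure} derives Theorem~\ref{closure} from Theorem~\ref{main}. Section~\ref{SecStab} exploits the $S$-Shafarevich property, and Section~\ref{SecEqui} proves an equidistribution criterion. The two are combined in Section~\ref{SecFocus}, and Section~\ref{SecMT} proves \eqref{MT}. Section~\ref{SecExample} is not part of the proof.

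Replacing $K$ by $tKt^{-1}$, we assume $t=1$. Representations are algebraic and are written on the right, so that $vg$ means $g^{-1}v$. On a space over $\QQ_p$, an element of $G_S$ acts through its $p$-component. A \emph{Pl\"ucker vector} of a subspace is the exterior product of a basis.

Call a compact $S$-adic linear group \emph{admissible} if it is a product $\Omega=\prod_{p\in S}\Omega_p$ in which each $\Omega_p$ has connected Zariski closure. A closed subgroup of a product of pro-$p$ groups, for distinct $p$, is the product of its projections. Hence every compact $S$-adic linear group has an admissible open subgroup. Finite extensions of $E$ allow us to replace $U$ by any open subgroup, so we assume that $U$ is admissible.

Let $\Omega$ be admissible, let $\Omega'$ be a coset of an open subgroup of $\Omega_p$, and let $V$ be a representation over $\QQ_p$. Then, uniformly in $v\in V$ and $g\in\GL(V)$,
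\begin{equation}\label{shrink}
\max_{\omega\in\Omega'}\Nm{v\omega g}\asymp\max_{\omega\in\Omega_p}\Nm{v\omega g}.
\end{equation}
Indeed $\Omega'$ is Zariski dense in $\Omega_p$, so both maxima define norms on the finite dimensional space of matrix coefficients restricted to $\Omega_p$.

\section{Topological closures from inner equidistribution}\label{SecClosure}

\begin{proof}[Proof of Theorem~\ref{closure}, granting Theorem~\ref{main}]
There are countably many groups $L$ and countably many cosets $gK$. So we may list as $Y_1,Y_2,\dots$ those $Z_{L,(h,g)}$ which lie in $\ol\Sigma$. In the $S$-Mumford-Tate case, list only the ones which are weakly special subvarieties. It suffices to show that finitely many $Y_i$ cover $\Sigma$.

If not, choose $s_n\in\Sigma\smallsetminus(Y_1\cup\dots\cup Y_n)$ and apply Theorem~\ref{main}. By \eqref{limit} the $Z_i$ lie in $\ol\Sigma$, so they occur in the list. By \eqref{inner} they contain infinitely many terms of the sequence. This contradicts the choice of the $s_n$.
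\end{proof}

\section{Stability from the $S$-Shafarevich property}\label{SecStab}

In this section $s$ is of $S$-Shafarevich type.

\subsection{Circumcentres}
Let $\Delta$ be the group of $\gamma\in G(\QQ)$ which fix $h$ and lie in $K_q$ for all primes $q\notin S$. The centraliser of such a $\gamma$ is a $\QQ$-group through which $h$ factors, so it contains $M$. Viewed in $G_S$, the element $\gamma$ therefore commutes with $U$. It also satisfies $[h,\gamma g]=[h,g]$ for $g\in G_S$.

\begin{prop}\label{stability}
There is a map $\gamma\colon G_S\to\Delta$ such that, for every $p\in S$ and every representation $V$ of $G_{\QQ_p}$,
\[
\Nm{v\gamma(g)}\ll_V\max_{u\in U}\Nm{vug}\qquad(v\in V,\ g\in G_S).
\]
\end{prop}

\begin{proof}
The extended Bruhat-Tits building $\mathcal B_p$ of $G(\QQ_p)$ is a complete CAT(0) space, on which $G(\QQ_p)$ acts properly and cocompactly by isometries. Fix a point $o_p$ and a compact set $\mathcal C_p$ whose translates cover $\mathcal B_p$. Given $g\in G_S$, let $c_p$ be the circumcentre of $U_pg_po_p$. It is fixed by $U_p$, and it lies in every closed convex set containing this orbit \cite[II.2.4, II.2.7]{BH}. Choose $z=(z_p)\in G_S$ with $z_p^{-1}c_p\in\mathcal C_p$ for each $p$.

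We may assume $V$ faithful. By \cite[Theorem~2.2.1]{Landvogt} there is a continuous equivariant map $x\mapsto\Nm{\cdot}_x$ from $\mathcal B_p$ to the extended building of $\GL(V)$, that is, to the space of ultrametric norms on $V$, which sends apartments affinely into apartments. Equivariance means $\Nm v_{gx}=\Nm{vg}_x$. Along a geodesic, $\log\Nm v_x$ is a maximum of affine functions, so its sublevel sets are closed and convex. The norms indexed by $\mathcal C_p$ are uniformly equivalent. Hence
\begin{equation}\label{convex}
\Nm{vz}\ll\Nm{vz}_{z_p^{-1}c_p}=\Nm v_{c_p}\le\max_{u\in U}\Nm{vug}_{o_p}.
\end{equation}

The group $z^{-1}Uz$ fixes a point of $\prod_p\mathcal C_p$, so it lies in a compact set independent of $g$. The index of $U\cap zK_Sz^{-1}$ in $U$ is therefore at most some $m$ independent of $g$. This subgroup contains all $m!$-th powers of elements of $U$. As each $U_p$ is a $p$-adic Lie group, these powers include an open subgroup of $U$. Thus $[h,z]$ is defined over a finite extension of $E$ independent of $g$.

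By the $S$-Shafarevich property, $[h,z]$ is one of finitely many points $[h,z^{(i)}]$, with $z^{(i)}\in G_S$. This means that $z\in\gamma z^{(i)}K_S$ for some $\gamma=\gamma(g)\in\Delta$. Then $\Nm{v\gamma}\ll\Nm{vz}$, and \eqref{convex} concludes.
\end{proof}

\subsection{Closed orbits}

\begin{lem}\label{closed}
Let $v$ be a rational vector in a $\QQ$-representation $V$ of $G^\ad$, and let $p\in S$. Let $R\subseteq G_{\QQ_p}$ be the pointwise stabiliser of $vU_p$. Then $R$ is reductive and is normalised by $U_p$. If $g_n\in G(\QQ_p)$ and the sets $vU_pg_n$ are uniformly bounded, then $(g_n)$ is bounded in $R(\QQ_p)\backslash G(\QQ_p)$.
\end{lem}

\begin{proof}
The set $vU_p$ is $U_p$-stable, so $U_p$ normalises $R$. Let $W$ be the span of this set. On $\Hom(W,V_{\QQ_p})$ we have commuting actions of $U_p$ and $G$, given by $(u\varphi g)(w)=\varphi(wu)g$. The inclusion $\iota$ has stabiliser $R$ in $G$, and $u\iota=\iota u$. So both actions preserve the algebraic orbit $O=\iota G$ and its Zariski boundary $\partial O$.

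Suppose that $\partial O\neq\emptyset$. We use two results of Kempf \cite[Lemma~1.1, Corollary~4.3]{Kempf}. First, $\partial O$ is the zero set of a $G$-equivariant polynomial map $\psi$, defined over $\QQ_p$, with values in a representation of $G$. Second, some cocharacter defined over $\QQ_p$ drives $\iota$ to a point of $\partial O$. In particular there are $a_k\in G(\QQ_p)\subseteq G_S$ with $\iota a_k\to\varphi\in\partial O$.

Put $\gamma_k=\gamma(a_k)$. The rational vectors $v\gamma_k$ stay in a compact subset of $V\otimes\AAA$. At the primes of $S$ this is Proposition~\ref{stability}. At the other primes it holds because $\gamma_k\in K_q$. At infinity it holds because the stabiliser of $h$ in $G^\ad(\RR)$ is compact. So, along a subsequence, $v\gamma_k$ is constant. Since $\gamma_k$ commutes with $U_p$, the point $\iota'=\iota\gamma_k\in O$ is constant too. Now apply Proposition~\ref{stability} to the vector $\psi(\iota)$:
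\[
\Nm{\psi(\iota')}=\Nm{\psi(\iota)\gamma_k}\ll\max_{u\in U_p}\Nm{\psi(u\iota a_k)}\longrightarrow\max_{u\in U_p}\Nm{\psi(u\varphi)}=0.
\]
Thus $\iota'\in\partial O$, which is absurd.

Hence $O\simeq R\backslash G$ is closed. It is then affine, so $R$ is reductive by Matsushima's criterion \cite{Ri77}. Orbit maps are submersions, so the $G(\QQ_p)$-orbits in $O(\QQ_p)$ are open, hence closed. Therefore $g\mapsto\iota g$ is a closed embedding of $R(\QQ_p)\backslash G(\QQ_p)$. This gives the last assertion.
\end{proof}

\section{Expansion and $S$-arithmetic equidistribution}\label{SecEqui}

No Shimura variety appears in this section. Put $T=S\cup\{\infty\}$, and write $L_T=L(\RR\times\QQ_S)$ for a linear $\QQ$-group $L$.

\subsection{Heights and the criterion}
Let $V$ be a $\QQ$-vector space with a basis. Give its exterior powers the Euclidean norm at infinity and the maximum norm at each prime. For $g\in\GL(V)_T$, and a non-zero rational subspace $W$ with rational Pl\"ucker vector $w$, put
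\[
\hgt(W,g)=\prod_{q\in T}\Nm{wg_q}_q\prod_{q\notin T}\Nm w_q.
\]
This does not depend on $w$, and the second product is $1$ if $w$ is primitive integral. We have $\hgt(W,1)\ge1$, and only finitely many $W$ have $\hgt(W,1)$ below a given bound. We write $\hgt(\xi,g)$ for $\hgt(\QQ\xi,g)$.

Let $L$ be a connected perfect $\QQ$-group with Lie algebra $\Fl$. Its radical is unipotent. It has no non-trivial character, so it fixes the Pl\"ucker vector of any $L$-stable subspace. Let $\Omega\subseteq L(\QQ_S)$ be admissible and let $(f_n)$ be a sequence in $L(\QQ_S)$.

\begin{defi}
The sequence $(\Omega f_n)$ \emph{expands} a $\QQ$-representation $V$ of $L$ if
\[
\inf_W\ \max_{\omega\in\Omega}\ \hgt(W,\omega f_n)\longrightarrow\infty,
\]
where $W$ runs over the rational subspaces of $V$ which are not $L$-stable.
\end{defi}

An injective $\QQ$-linear map changes heights by a bounded factor. So expansion does not depend on the basis, and it passes to subrepresentations. It passes to quotients and duals by means of the equivariant injections $\bigwedge^k(V/V')\to\bigwedge^{k+\dim V'}V$ and $\bigwedge^kV^*\to\bigwedge^{\dim V-k}V$.

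Let $J$ be a compact open subgroup of $L(\AAA_f^S)$, where $\AAA_f^S$ denotes the finite adeles outside $S$. Then $\Gamma=L(\QQ)\cap J$ is a lattice in $L_T$. Let $\mu_Y$ be the invariant probability on $Y=\Gamma\backslash L_T$. Let $\nu_n$ be the image of the Haar probability of $\Omega$ under $\omega\mapsto\Gamma\omega f_n$.

\begin{teo}\label{criterion}
If $L$ is simply connected and $(\Omega f_n)$ expands $\Fl$, then $\nu_n$ converges tightly to $\mu_Y$.
\end{teo}

In each representation of $L$ we take a basis of a lattice preserved by $J$. Then $\hgt(W\gamma,g)=\hgt(W,\gamma g)$ for $\gamma\in\Gamma$.

\subsection{The two inputs from dynamics}

\begin{teo}[Kleinbock-Tomanov]\label{KT}
Let $\Omega\subseteq\GL(V)(\QQ_S)$ be admissible. There are $C,\alpha>0$ with the following property. Let $g\in\GL(V)_T$ satisfy $\max_{\omega}\hgt(W,\omega g)\ge1$ for every rational subspace $W\ne0$. Then, for every $\eps>0$, the set
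\[
\{\omega\in\Omega\mid\hgt(\xi,\omega g)<\eps\text{ for some }\xi\in V\smallsetminus\{0\}\}
\]
has Haar probability at most $C\eps^\alpha$.
\end{teo}

The determinant of $g$ is not normalised, and this will matter. Let us explain how the statement is read off from \cite{KT}. A function is \emph{$(C_0,\alpha)$-good} if, on every ball and for every $\eps>0$, its absolute value is less than $\eps$ times its supremum on a proportion at most $C_0\eps^\alpha$ of the ball. Let $B$ be a ball in $\prod_p\Lie\Omega_p$ and let $\phi\colon3^{\dim V}B\to\GL(V)_T$ be continuous. Suppose that every $\hgt(W,\phi(\cdot))$ is $(C_0,\alpha)$-good and has supremum at least $\varrho\in(0,1)$ on $B$. Then \cite[Theorem~8.3]{KT} bounds the proportion of $x\in B$ with some $\hgt(\xi,\phi(x))<\eps$ by $O(C_0(\eps/\varrho)^\alpha)$, uniformly in $\phi$.

Take $B$ small and $\phi(x)=\omega_0\exp(x)g$, where $\omega_0$ runs over representatives of the cosets of the open subgroup $\exp(B)$. The members of a finite dimensional space of analytic functions are uniformly good near a given point \cite[\S4]{KT}. Goodness is preserved by maxima and by products in separate variables \cite[2.1, 2.3]{KT}. Finally \eqref{shrink} supplies $\varrho$. None of $B,C_0,\alpha,\varrho$ depends on $g$.

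\begin{teo}[{Ratner \cite{Ratner}, Margulis-Tomanov \cite{MT}, in the form of \cite[Theorem~2]{Tomanov}}]\label{Ratner}
Let $p\in S$ and let $\theta\subseteq L(\QQ_p)$ be a one-parameter unipotent subgroup. Every ergodic $\theta$-invariant probability on $Y$ is the $g^{-1}P'g$-invariant probability on a closed orbit $\Gamma\backslash\Gamma P'g$. Here $g\in L_T$, and $P'$ contains $g\theta g^{-1}$ and has finite index in $P_T$ for some $\QQ$-subgroup $P\subseteq L$.
\end{teo}

\subsection{Proof of Theorem~\ref{criterion}}
We argue by induction on $\dim L$, and may assume $L\neq1$.

\subsubsection{Tightness}
The kernel of $\Ad$ is a finite extension of a unipotent group, so $\Gamma$ meets it cocompactly. By \cite[Theorem~1.13]{Rag}, the map from $Y$ to the space of unimodular lattices in $\Fl\otimes(\RR\times\QQ_S)$ is then proper. By Mahler's criterion \cite[Theorem~7.10]{KT}, the sets
\[
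\{\Gamma g\mid\hgt(\xi,g)\ge\eps\text{ for all }\xi\in\Fl\smallsetminus\{0\}\}
\]
are therefore compact. For large $n$, Theorem~\ref{KT} applies to $V=\Fl$ and $g=f_n$: stable subspaces have constant height at least $1$, and the others are expanded. So $(\nu_n)$ is tight. Passing to a subsequence, we assume that it converges to a probability $\nu$. We must show that $\nu=\mu_Y$.

\subsubsection{Unipotent invariance}

\begin{lem}\label{unipotent}
There are $p\in S$ and a nilpotent $N\neq0$ in $\Fl_{\QQ_p}$ such that $\nu$ is invariant under $\theta=\exp(\QQ_pN)$.
\end{lem}

\begin{proof}
Suppose that $\Ad(f_n^{-1})$ is bounded on every $\Lie\Omega_p$. Then $f_n^{-1}\Omega'f_n$ stays bounded for some open subgroup $\Omega'\subseteq\Omega$. By tightness there are $\gamma_n\in\Gamma$ and $\omega_n\in\Omega'$ with $\gamma_n\omega_nf_n$ bounded, so the sets $\gamma_n\Omega'f_n$ stay bounded. As $\Fl$ is not abelian, it contains a rational line $W$ which is not an ideal. The heights $\hgt(W\gamma_n,\omega f_n)$ are bounded for $\omega\in\Omega'$, hence for $\omega\in\Omega$ by \eqref{shrink}. This contradicts expansion.

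So, along a subsequence, there are $p\in S$, $x\in\Lie\Omega_p$ and $\eps_n\to0$ in $\QQ_p$ such that $\eps_n\Ad(f_n^{-1})x\to N\ne0$. In a faithful representation the eigenvalues of these elements tend to $0$, so $N$ is nilpotent. The exponential is defined and continuous near any nilpotent matrix. Thus, for each $\tau\in\QQ_p$,
\[
f_n^{-1}\exp(\tau\eps_nx)f_n\longrightarrow\exp(\tau N).
\]
For large $n$ the left side preserves $\nu_n$, so the limit preserves $\nu$.
\end{proof}

\subsubsection{The singular set is null}
Let $\Fa$ be the smallest ideal of $\Fl$, over $\QQ$, such that $N\in\Fa_{\QQ_p}$. The next lemma takes the place of linearisation.

\begin{lem}\label{generic}
For $\nu$-almost every $\Gamma g$, no non-zero rational linear form on $\Fa$ vanishes at $\Ad(g_p)N$.
\end{lem}

\begin{proof}
Let $V=\Fa^*$ and $m=\dim V$. The representation $V$ is expanded. Let $N^\perp\subseteq V_{\QQ_p}$ be the hyperplane of forms vanishing at $N$. We must show, for each $\kappa>0$, that $\nu$ gives measure zero to
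\[
\mathcal N_\kappa=\{\Gamma g\mid\xi g_p\in N^\perp\text{ and }\hgt(\xi,g)<\kappa\text{ for some }\xi\in V\smallsetminus\{0\}\}.
\]
Choose a $\ZZ_p$-basis $e_1,\dots,e_m$ of the unit ball of $V_{\QQ_p}$ such that $e_2,\dots,e_m$ span $N^\perp$. For $j\geq0$, let $\delta_j\in\GL(V_{\QQ_p})$ multiply $e_1$ by $p^{-j}$ and fix $N^\perp$ pointwise. It decreases no norm in any exterior power. Moreover $\hgt(W,\delta_j)\to\infty$ as $j\to\infty$, unless $W\subseteq N^\perp$.

Fix $\lambda\geq1$. The annihilator of a non-zero $L$-stable rational subspace $W$ is an ideal of $\Fl$ strictly smaller than $\Fa$. Hence $W\not\subseteq N^\perp$. Only finitely many $W$ have $\hgt(W,1)<\lambda^m$. So we can fix $j$ such that $\hgt(W,\delta_j)\ge\lambda^m$ for all non-zero stable $W$. Using expansion for the other subspaces, we get, for all large $n$,
\[
\max_{\omega\in\Omega}\hgt(W,\omega f_n\delta_j)\ge\lambda^m\qquad\text{for every rational }W\ne0.
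\]
Theorem~\ref{KT} therefore applies to the element of $\GL(V)_T$ with real component the scalar $\lambda^{-1}$ and $S$-component $f_n\delta_j$. With $\eps=\kappa/\lambda$, it gives $\nu_n(\mathcal O)\le C(\kappa/\lambda)^\alpha$, where
\[
\mathcal O=\{\Gamma g\mid\hgt(\xi,g\delta_j)<\kappa\text{ for some }\xi\in V\smallsetminus\{0\}\}.
\]
The set $\mathcal O$ is open, and it contains $\mathcal N_\kappa$ because $\delta_j$ fixes $N^\perp$. Hence $\nu(\mathcal N_\kappa)\le C(\kappa/\lambda)^\alpha$. The constants $C$ and $\alpha$ depend only on $\Omega$ and $V$, so we may let $\lambda\to\infty$.
\end{proof}

\subsubsection{Invariance under a normal subgroup}
Let $A\ne1$ be the smallest normal $\QQ$-subgroup of $L$ containing $\theta$. It is connected. Take a Levi decomposition $L=L_u\rtimes Q$. The simply connected group $Q$ is the direct product of its almost $\QQ$-simple factors. We have $A=A_u\rtimes Q_1$, where $A_u=A\cap L_u$ and $Q_1$ is the product of the factors to which $\theta$ projects non-trivially.

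We claim that for every finite index subgroup $A'\subseteq A_T$,
\begin{equation}\label{SA}
A(\AAA)=A(\QQ)\cdot\bigl(A'\times(J\cap A(\AAA_f^S))\bigr).
\end{equation}
Indeed, each factor of $Q_1$ has the form $\mathrm{Res}_{k/\QQ}Q'$, with $Q'$ absolutely almost simple and isotropic at some place $v\mid p$. The groups $Q'(k_v)$ and $A_u(\QQ_p)$ are generated by one-parameter unipotent subgroups \cite[Theorem~7.6]{PR}. These subgroups are divisible, so they lie in $A'$. Since $A'$ is open, \eqref{SA} follows from strong approximation for $A_u$ and the groups $Q'$ \cite[Theorem~7.12]{PR}.

Decompose $\nu$ into $\theta$-ergodic components. Almost every component gives measure zero to the exceptional set of Lemma~\ref{generic}. Write such a component as in Theorem~\ref{Ratner}. Replacing $g$ by an element of $P'g$, we may assume that $\Gamma g$ is not exceptional. As $\Ad(g_p)N$ lies in $(\Fa\cap\Lie P)_{\QQ_p}$, we get $\Fa\subseteq\Lie P$. So $P$ contains all conjugates of $\theta$, and $P\supseteq A$.

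By \eqref{SA} with $A'=P'\cap A_T$, we have $\Gamma P'=\Gamma A_TP'$. Since $P'$ has finite index in $A_TP'$, this orbit carries an $A_TP'$-invariant probability, which must be its unique $P'$-invariant probability. The component is thus invariant under $g^{-1}A_Tg=A_T$. Hence $\nu$ is $A_T$-invariant.

\subsubsection{Induction}
The group $\ol L=L/A=(L_u/A_u)\rtimes(Q/Q_1)$ is perfect and simply connected, and its Lie algebra is expanded. The map $L\to\ol L$ has a section as a map of $\QQ$-varieties. So it is onto on rational and adelic points, and the image $\ol J$ of $J$ is compact open. By \eqref{SA} we have $A(\AAA^S_f)J=A(\QQ)J$, so the image of $\Gamma$ is $\ol\Gamma=\ol L(\QQ)\cap\ol J$.

By induction, $\nu$ and $\mu_Y$ have the same image in $\ol\Gamma\backslash\ol L_T$. The fibres of $Y\to\ol\Gamma\backslash\ol L_T$ are the $A_T$-orbits, and each carries only one invariant probability. Both measures are $A_T$-invariant, so $\nu=\mu_Y$. This proves Theorem~\ref{criterion}.\qed

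\section{Focusing and inner equidistribution}\label{SecFocus}

We return to Theorem~\ref{main}, and write $s_n=[h,g_n]$ with $g_n\in G_S$. The measure $\mu_n$ is the image of the Haar probability of $U$ under $u\mapsto[h,ug_n]$. Replacing $g_n$ by $\gamma(g_n)^{-1}g_n$ does not change $s_n$. Since $\Delta$ commutes with $U$, Proposition~\ref{stability} then gives, for every $p\in S$ and every representation $V$ of $G_{\QQ_p}$,
\begin{equation}\label{stable}
\Nm v\ll_V\max_{u\in U}\Nm{vug_n}\qquad(v\in V,\ n\ge0).
\end{equation}
By \eqref{shrink}, this remains true when $U$ is replaced by an open subgroup.

\subsection{Construction of the group $L$}

\begin{prop}\label{focusing}
After passing to a subsequence and shrinking $U$, there are a perfect subgroup $L\subseteq G$ of $S$-Ratner class with simply connected cover $\wt L$, an admissible $\Omega\subseteq\wt L(\QQ_S)$, and elements $f_n\in\wt L(\QQ_S)$ and $b\in G_S$, such that:
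\begin{enumerate}
\item[(a)] $g_n\in f_nbK_S$, and $\mu_n$ is the image of the Haar probability of $\Omega$ under $\omega\mapsto[h,\omega f_nb]$;
\item[(b)] $(\Omega f_n)$ expands $\Fl$;
\item[(c)] if $s$ is of $S$-Mumford-Tate type, then $M$ normalises $L$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal V$ be the space of rational vectors $v$ in the exterior algebra $\bigwedge\Fg$ for which the sets $vUg_n$ stay bounded at every $p\in S$. Pass to a subsequence for which $\dim\mathcal V$ is maximal. Further extraction does not change $\mathcal V$. Neither does shrinking $U$, by \eqref{shrink}.

Apply Lemma~\ref{closed} to a basis of $\mathcal V$, viewed as one vector in a sum of copies of $\bigwedge\Fg$. We obtain reductive groups $R_p$ which fix $\mathcal V$ and are normalised by $U_p$, and $(g_n)$ is bounded modulo $\prod_pR_p(\QQ_p)$. Let $D_p$ be the maximal split central torus of $R_p^0$. Let $F_p$ be the product of the isotropic almost $\QQ_p$-simple factors of $R_p^0$, and let $\wt F_p$ be its simply connected cover. Over $\QQ_p$, anisotropic reductive groups are compact, and isogenies have image of finite index on points \cite[Theorem~3.1, \S6.4]{PR}. So we can write
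\[
g_n=d_nf_nb_n,\qquad d_n\in\prod_pD_p(\QQ_p),\quad f_n\in\prod_p\wt F_p(\QQ_p),
\]
with $(b_n)$ bounded. Being Zariski connected, $U_p$ centralises $D_p$ and acts on $F_p$ through $F_p^\ad(\QQ_p)$.

\emph{The sequence $(d_n)$ is bounded.} Take a faithful self-dual representation of $G$, and a weight space of $D_p$ in it, of weight $\chi$ and dimension $e$. This space is stable under $U_p$ and $F_p$, so its Pl\"ucker vector $w$ satisfies $\Nm{wud_nf_n}=|\chi(d_n)|^e\Nm w$. By \eqref{stable}, $|\chi(d_n)|$ is bounded below. The weight $\chi^{-1}$ also occurs, which proves the claim. As $d_n$ commutes with $f_n$, after extraction we have $g_n\in f_nbK_S$ for a fixed $b$.

\emph{Definition of $L$.} Let $L$ be the smallest $\QQ$-subgroup of $G$ such that $L_{\QQ_p}\supseteq F_p$ for all $p\in S$. By minimality, $L$ is connected and perfect, and it fixes $\mathcal V$ pointwise. Each of its $\QQ$-simple quotients contains a non-trivial image of some $F_p$, and so is isotropic over that $\QQ_p$. Thus $L$ is of $S$-Ratner class. The maps $\wt F_p\to L_{\QQ_p}$ lift to $\wt L_{\QQ_p}$, and we use these lifts to view $f_n$ in $\wt L(\QQ_S)$.

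\emph{Proof of} (a). The map $\wt F_p(\QQ_p)\to F_p^\ad(\QQ_p)$ is an isomorphism between suitable compact open subgroups. So, after shrinking $U$, there is a continuous homomorphism $u\mapsto\wt u$ from each $U_p$ to $\wt F_p(\QQ_p)$ such that $\wt u^{-1}u$ centralises $F_p$. Shrink $U$ again so that all $\wt u^{-1}u$ lie in $bK_Sb^{-1}$, and so that the image $\Omega$ of $U$ in $\wt L(\QQ_S)$ is admissible. Then
\begin{equation}\label{lift}
ug_nK_S=\wt uf_n(\wt u^{-1}u)bK_S=\wt uf_nbK_S,
\end{equation}
which gives (a).

\emph{Proof of} (b). Suppose that (b) fails. By \eqref{lift}, along a subsequence there are rational subspaces of $\Fl$, not $L$-stable, whose primitive integral Pl\"ucker vectors $w_n\in\bigwedge\Fg$ satisfy
\[
\Nm{w_n}_\infty\prod_{p\in S}\max_{u\in U}\Nm{w_nug_n}_p\ll1.
\]
Every factor is bounded below, by \eqref{stable} and because $\Nm{w_n}_p=1\le\Nm{w_n}_\infty$. So every factor is bounded above. The factor at infinity shows that, along a subsequence, $w_n$ is a constant $w$. The other factors then show that $w\in\mathcal V$. So $L$ fixes $w$, a contradiction.

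\emph{Proof of} (c). In this case $U_p$ is Zariski dense in $M$, so $M$ normalises every $F_p$. By minimality, $L$ is normalised by $M(\QQ)$, which is Zariski dense in $M$.
\end{proof}

\subsection{Proof of \eqref{limit} and \eqref{inner} of Theorem~\ref{main}}\label{descent}
Let $\wt K_S\times J$ be the inverse image of $bKb^{-1}$ in $\wt L(\AAA_f)$. Put $\Gamma=\wt L(\QQ)\cap J$ and $Y=\Gamma\backslash\wt L_T$. The map
\[
\pi\colon Y\to\Sh_K(G,X),\qquad\Gamma(l_\infty,l_S)\mapsto[l_\infty h,l_Sb]
\]
is well defined and continuous, and $\mu_n=\pi_*\nu_n$ by (a). In particular $\Supp(\mu_n)\subseteq\pi(Y)$. By (b) and Theorem~\ref{criterion}, $\mu_n$ converges tightly to $\pi_*\mu_Y$.

It remains to describe this measure. By finiteness of class numbers \cite[Theorem~5.1]{PR}, the open subgroup $\wt L(\RR)\times\wt K_S$ has finitely many orbits on $Y$. Choose representatives $l_i\in\wt L(\QQ_S)$. Modulo $\wt K_S$, the $i$-th orbit is $\Gamma_i\backslash\wt L(\RR)$, where $\Gamma_i=\Gamma\cap l_i\wt K_Sl_i^{-1}$. The group $\wt L(\RR)$ is connected and maps onto $L(\RR)^+$. So $\pi$ maps this orbit onto $Z_i=Z_{L,(h,l_ib)}$, and maps its invariant probability to $\mu_{Z_i}$.

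The masses of the orbits are proportional to the covolumes of the commensurable lattices $\Gamma_i$, so they are positive rational numbers. Write them with a common denominator $r$, and repeat each $Z_i$ according to its numerator. Then $\pi_*\mu_Y=\frac1r\sum_i\mu_{Z_i}$, with support $\bigcup_iZ_i=\pi(Y)$.\qed

\section{The limit under the $S$-Mumford-Tate hypothesis}\label{SecMT}

\begin{proof}[Proof of \eqref{MT} of Theorem~\ref{main}]
By (c), the perfect group $L\subseteq G^\der$ is normalised by $M$. So $L_\RR$ is stable under the Cartan involution defined by $h(i)$. It is therefore reductive, hence semisimple, and the involution restricts to a Cartan involution of it \cite[I.4]{Satake}. The connected group $M$ normalises each almost $\QQ$-simple factor $L_1$ of $L$.

Suppose that $L_1(\RR)$ is compact. Then $h(i)$ acts trivially on $\Fl_1$, so this Hodge substructure of $\Fg$ has type $(0,0)$. Thus $M$, and with it $U$, acts trivially on $\Fl_1$. By \eqref{stable} and (a), the $f_n^{-1}$ are bounded as operators on $\Fl_1\otimes\QQ_S$. Their determinant is $1$, so the $f_n$ are bounded too. Then $\Fl_1$ is not expanded, contrary to (b).

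So $L$ has no $\QQ$-factor which is compact over $\RR$. By strong approximation there is just one orbit in \S\ref{descent}, and $r=1$. Moreover $ML$ is reductive, $(ML,(ML)(\RR)h)$ is a Shimura subdatum, and $L^\ad$ is a direct factor of $(ML)^\ad$. In the corresponding splitting $X_1\times X_2$ of the component containing $h=(h_1,h_2)$, we have $L(\RR)^+h=X_1\times\{h_2\}$. Hence $Z_1$ is weakly special.
\end{proof}

\section{Multiplicities cannot be avoided}\label{SecExample}

We show by an example that the $Z_i$ in Theorem~\ref{main} cannot always be taken distinct, even though $K$ is neat.

Let $G=\mathrm{PU}(4,1)$, for the standard hermitian form over $\QQ(i)$, and let $X$ be the unit ball of $\CC^4$, with centre $o$. Consider the $\QQ$-subgroups $L=\mathrm{Sp}(2)\subset G'=\mathrm{SU}(4)$, of dimensions $10$ and $15$. Their groups of real points are compact, and both are transitive on each sphere centred at $o$. Let $S=\{3\}$. Let $K_5$ be the principal congruence subgroup of level $5^j$, and keep the other $K_q$ fixed.

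Choose $s=[h,1]$ generic over $\ol\QQ$ in its component. Then $M=G$, and the monodromy group over $\ol\QQ(s)$ is open in $G(\QQ_3)$, since it contains an arithmetic subgroup. So over a suitable infinite algebraic extension $E$ of this field, $U$ is an open subgroup of $L(\QQ_3)$. The centraliser of $L$ in $G$ is $\mathrm U(1)$, which is compact over $\QQ_3$. A tuple generating a Zariski dense subgroup of $L$ has a closed conjugacy class \cite{Ri88}. Hence $\{g\in G(\QQ_3)\mid g^{-1}U'g\subseteq K_3\}$ is compact for each open subgroup $U'\subseteq U$. Since $\Delta=1$ here, $s$ is of $S$-Shafarevich type.

Take $b\in G'(\QQ_3)$ and $s_n=[h,f_nb]$, with $f_n\to\infty$ in $L(\QQ_3)$. By Howe-Moore mixing and strong approximation, the conclusion of Theorem~\ref{criterion} holds for every open subgroup $\Omega$ of $U$. As in \S\ref{descent}, over any finite extension of $E$ we get
\[
\mu_n\longrightarrow\sum_{x\in\mathcal X}w_b(x)\mu_{Z_x},\qquad\mathcal X=\{[o,g]\mid g\in G'(\AAA_f)\}.
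\]
Here $\mathcal X$ is finite, $Z_{[o,g]}=Z_{L,(h,g)}$ is the image of the sphere through $h$, and $w_b$ is the image of the invariant probability of $L(\QQ)\backslash L(\AAA_f)$ under $l\mapsto[o,lb]$. A sphere determines its centre, so the $Z_x$ are distinct. Canonical probabilities of distinct submanifolds are linearly independent, because $\mu_Z(Z')=0$ unless $Z\subseteq Z'$, by analyticity. It therefore suffices to find $j$ and $b$ such that $w_b$ is not uniform on its support.

The group $L$ is a maximal connected subgroup of the simply connected group $G'$. By \cite[\S4]{GO}, the translates by $b$ of its adelic orbit equidistribute in $G'(\QQ)\backslash G'(\AAA)$ as $b\to\infty$ modulo $L(\QQ_3)$. So, for each $j$, some $w_b$ has support $\mathcal X$. Let $c_b$ be the class number of $L$ at level $L(\AAA_f)\cap bKb^{-1}$. By neatness each class has mass $1/c_b$. If $w_b$ were uniform, $\#\mathcal X$ would divide $c_b$.

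Now $c_b$ is the inverse of the volume of the level group. Its $5$-adic valuation is $10j+O(1)$, uniformly in $b$, because compact subgroups of $L(\QQ_3)$ have pro-$3$ subgroups of bounded index. On the other hand, the level $5$ subgroup of $G'(\QQ_5)$, taken modulo the level $5^j$ subgroup, acts freely on $\mathcal X$, since level $5$ is already neat. So $\#\mathcal X$ has $5$-adic valuation at least $15j-O(1)$. For large $j$, the measure $w_b$ is not uniform.

\end{document}
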